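# Maulik–Okounkov quantum loop groups and preprojective $K$-theoretic Hall algebras: a proof by rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we give a short proof of Zhu's theorem that the Maulik–Okounkov quantum loop group of any quiver is isomorphic, as a Hopf algebra, to the double of the preprojective $K$-theoretic Hall algebra. The main tool is that a Laurent polynomial has the same expansion at $0$ and at $\infty$. The same argument identifies the integral positive and negative halves with the preprojective and nilpotent Hall algebras once the elements $1-q^k$ are inverted. We show that they must be inverted, so the integral theorem is false as originally stated. Without inverting anything, we characterise the two Hall algebras inside the quantum loop group by an integrality condition.

## 1. Introduction

### 1.1. Two constructions of a quantum loop group

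**1.1.1.** Let $Q=(I,E)$ be a finite quiver, possibly with loops and multiple edges. Two algebras act on the equivariant $K$-theory of its Nakajima varieties. The double $\mathcal A=\mathcal A^+\otimes\mathcal A^0\otimes\mathcal A^-$ of the preprojective $K$-theoretic Hall algebra (KHA) acts by Hecke correspondences. The Maulik–Okounkov (MO) quantum loop group $U$ is generated by the matrix coefficients of the $R$-matrices of stable envelopes [MO, OS]. They generalise the Drinfeld and FRT realisations, which Ding and Frenkel [DF] compared in type $A$.

**1.1.2.** In cohomology the two constructions were matched in [BD] and [SV]. In $K$-theory, Neguț [N3] proved $\mathcal A\subset U$ and reduced equality to a conjecture on coproducts. Zhu [Z] obtained equality, with integral and Hopf refinements. That proof matches the slope factorisation of $\mathcal A$ with the wall factorisation of $U$ piece by piece, using the quasi-BPS categories of Pădurariu and Toda.

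### 1.2. Main results

Put
$$R=\mathbb Z[q^{\pm1/2},t_e^{\pm1}]_{e\in E},\qquad R'=R[(1-q^k)^{-1}]_{k\ge1},\qquad \mathbb F=\operatorname{Frac}R .$$
A subscript gives the ring of scalars, and no subscript means $\mathbb F$. Let $\mathcal A^+_R$ be the preprojective KHA, $\mathcal A^-_R$ the opposite of the nilpotent KHA, and $\mathcal A^0_R$ the algebra of tautological classes. We regard all algebras as algebras of operators, so an equality is an isomorphism intertwining the actions.

**Theorem 1.1** (see Section 5). *For every quiver:*

*(a) $U^\star_R\subset\mathcal A^\star_R$ and $U^\star_{R'}=\mathcal A^\star_{R'}$ for $\star\in\{+,0,-\}$.*

*(b) Multiplication $\mathcal A^+_{R'}\otimes\mathcal A^0_{R'}\otimes\mathcal A^-_{R'}\to U_{R'}$ is an isomorphism. In particular $\mathcal A=U$.*

*(c) $\mathcal A^\pm_R$ consists of the elements of $U^\pm$ that preserve both the integral $K$-theory of the quiver varieties and its submodule of classes supported where the outgoing framing map $B$ vanishes.*

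**Theorem 1.2** (see Theorem 6.1). *The isomorphism in (b) is one of Hopf algebras. It identifies wall subalgebras with slope subalgebras, together with their coproducts and $R$-matrices.*

In [Z], statements (a) and (b) are asserted with equality over $R$ itself. We do not prove that assertion, because it is false.

**Proposition 1.3** (see Section 6.3). *Let $Q$ have one vertex and no edges. Then $U^+_R\ne\mathcal A^+_R$. Any localisation of $R$ over which they agree inverts every $1-q^k$.*

Thus (a) and (b) are the best possible with the definitions of [Z], and (c) is the form of the result that holds over $R$. We do not treat the freeness of the KHA, which is an application in [Z].

### 1.3. Strategy of the proof

Let $a$ be the spectral parameter and $\Delta$ the Drinfeld coproduct. Restricting a stable envelope to the fixed locus gives a unitriangular operator $J$, rational in $a$, whose coefficients generate $U^\pm$. For $x\in\mathcal A^\pm$ the operator $J^{-1}\Delta(x)J$ is a Laurent polynomial, so its expansions at $0$ and $\infty$ agree. We use this fact three times.

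1. For $x$ a Drinfeld generator, it gives a recursion for $J$ inside $\mathcal A$. Hence $U^\pm\subset\mathcal A^\pm$.
2. Its vacuum expectation value expresses $(1-q^k)x$ through $J$ and elements of lower degree. This gives the opposite inclusion.
3. For $x\in\mathcal A^-$, it moves $x$ past $J$. This gives the triangular decomposition.

Theorem 1.1 needs no slope subalgebras, PBW factorisations or derived categories.

### 1.4. Outline of the paper

Sections 2 and 3 set up the two sides and list the results we quote. Section 4 proves the localised inclusion, Section 5 proves Theorem 1.1, and Section 6 proves Theorem 1.2 and Proposition 1.3.

### 1.5. Related works

Comparing the limits of a Laurent polynomial is Okounkov's rigidity method [O1]. Lemmas 3.1 and 3.2 are essentially known [Na2, N0, Z]. Step 1 of Theorem 6.1 follows the degree count in [Z]. The open set in Lemma 2.2 is taken from Aganagic and Okounkov [AO]. For Yangians, a triangular twist of the Drinfeld coproduct is constructed by a different recursion in [GTW]. The difference between FRT and Lusztig integral forms is familiar in type $A$ [FT]. To our knowledge, the three arguments of Section 1.3 are new.

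## 2. Hall algebras and their geometric modules

We write $\delta_i$ for the coordinate vectors of $\mathbb N^I$, and order $\mathbb N^I$ componentwise. For $K$-theory classes, $X/Y=X\otimes Y^\vee$, and $\wedge(X)=\sum(-1)^k\wedge^kX$ is extended multiplicatively to differences.

### 2.1. Quiver varieties

Let $T$ be the torus with characters $q^{1/2},t_e$, and let $G_v=\prod_iGL(v_i)$. The Nakajima variety $\mathcal M(v,w)$ parametrises maps
$$X_e:t_eV_i\to V_j,\quad Y_e:\tfrac q{t_e}V_j\to V_i\quad(e=ij),\qquad A_i:W_i\to V_i,\quad B_i:qV_i\to W_i ,$$
modulo $G_v$, such that $\sum[X_e,Y_e]+\sum A_iB_i=0$ and the image of $A$ generates $V$. Let $\mathcal N(v,w)$ be the locus $B=0$. Let $\mathcal L(v,w)\subset\mathcal N(v,w)$ be the projective subvariety where $(X,Y)$ is also nilpotent.

Put $R_w=K_{T\times G_w}(\mathrm{pt})$ and $K_R(w)=\bigoplus_vK_R(v,w)$, where $K_R(v,w)=K_{T\times G_w}(\mathcal M(v,w))$. We obtain $K(w)$ and $\bar K(w)$ by extending scalars from $R$ to $\mathbb F$ and from $R_w$ to $\operatorname{Frac}R_w$, respectively. The vacuum is $|0\rangle\in K_R(0,w)$, with dual covector $\langle0|$.

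**(F1)** [Na1, §7] *$K_R(v,w)$ is free of finite rank over $R_w$, and the Euler pairing identifies its dual with $K_{T\times G_w}(\mathcal L(v,w))$. The Künneth formula holds, as does base change to Levi subgroups of $G_w$.*

Nakajima assumes that there are no loops and uses a one-dimensional torus, but the proof needs no change. A cocharacter of $T$ that is positive on $q,t_e,q/t_e$ has smooth projective fixed components. Their diagonals have tautological Koszul resolutions, and their attracting and repelling bundles pave $\mathcal M$ and $\mathcal L$.

### 2.2. Hall algebras

Let $\mathcal Y_n$ be the stack of $n$-dimensional preprojective representations and $\Lambda_n$ its nilpotent substack. With the Hall product, and the line bundle twists of [N3, §2],
$$\mathcal A^+_R=\bigoplus_nK_T(\mathcal Y_n),\qquad\mathcal A^-_R=\Big(\bigoplus_nK_T(\Lambda_n)\Big)^{\rm op}.$$
As in [Z], we identify $\mathcal A_R^+$ with its image in $\mathcal A^+$. (Torsion-freeness is [VV, §2.4], where coefficients are rational. Only the image is used below.) Let $\mathcal A^0_R$ be freely generated by $q^{\pm v_i/2}$, $q^{\pm w_i/2}$ and the exterior powers of $V_i,V_i^\vee,W_i,W_i^\vee$. Section 6 of [Z] uses power sums instead, which give the same algebra over $\mathbb F$.

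The Hecke correspondence parametrises exact sequences $0\to C\to V^+\to V^-\to0$ with $C\in\mathcal Y_n$ unframed. Through it $\mathcal A^+_R$ acts on $K_R(w)$ raising $v$, and $\mathcal A^-_R$ acts lowering $v$. Three properties are immediate from the construction.

- **(H1)** $V^+$ and $V^-$ have the same maps $B\gamma A$ for every path $\gamma$ in $X,Y$. So $\mathcal A_R^\pm$ preserves the classes supported on any locus defined by the vanishing of entries of these maps. One such locus is $\mathcal N$.
- **(H2)** Let $p$ forget the framing. Up to an invertible tautological class, $x|0\rangle$ is the push-forward of $p^*x$ from $\mathcal N(n,w)$, and $\langle0|y$ is the pairing with $p^*y$ on $\mathcal L(n,w)$.
- **(H3)** $\mathcal A^0_R\mathcal A^\pm_R=\mathcal A^\pm_R\mathcal A^0_R$, because $[V^+]=[V^-]+[C]$.

We quote two further facts. Neither involves stable envelopes.

**(F2)** [VV, §2.4], [N1, Theorem 1.2, Corollary 2.16] *Over $\mathbb F$, push-forward identifies $K_T(\Lambda_n)$ with $K_T(\mathcal Y_n)$, and embeds the latter in the $K$-theory of the stack of all representations of the double quiver. The algebras $\mathcal A^+$ and $\mathcal A^-$ are generated by elements $e_{i,d}$ and $f_{i,d}$ of degrees $(\delta_i,d)$ and $(-\delta_i,d)$, where $i\in I$ and $d\in\mathbb Z$.*

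**(F3)** [N3, §2, Proposition 2.17] *The double $\mathcal A=\mathcal A^+\otimes\mathcal A^0\otimes\mathcal A^-$ acts faithfully on $\bigoplus_wK(w)$.*

The degree $d$ is called vertical. It is the shift of the central character of $G_w$, which grades $K_R(w)$.

### 2.3. Formulas for the action

For pairs $\mathcal E=(V,W)$, put
$$P(\mathcal E',\mathcal E'')=\sum_{e=ij}\frac{V''_j}{t_eV'_i}-\sum_i\frac{V''_i}{V'_i}+\sum_i\frac{W''_i}{qV'_i},\qquad \tau(\mathcal E',\mathcal E'')=P(\mathcal E',\mathcal E'')+q^{-1}P(\mathcal E'',\mathcal E')^\vee ,$$
$$\kappa(\mathcal E',\mathcal E'')=q^{\frac12\operatorname{rk}P(\mathcal E'',\mathcal E')}\wedge\!\big(P(\mathcal E',\mathcal E'')^\vee+q^{-1}P(\mathcal E'',\mathcal E')^\vee\big).$$
Then $\tau(\mathcal E,\mathcal E)$ is the tangent bundle, and we use the polarisation $P(\mathcal E,\mathcal E)$. The kernel $\kappa$ is multiplicative in each argument and equals $\wedge(\tau^\vee)$ up to an invertible class.

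Let $S_z$ be the pair with $W=0$ and with $V$ a line of weight $z$ at the vertex $i$. Let $\oint$ denote the constant term at $z=\infty$ minus the constant term at $z=0$. After rescaling the generators, the projective bundle formula gives, for tautological $\phi$ (see [N2, §4], [N3, §2]),
$$e_{i,d}\,\phi(V)=\oint z^d\phi(V-S_z)\,\kappa(S_z,\mathcal E),\qquad f_{i,d}\,\phi(V)=\oint z^d\phi(V+S_z)\,\kappa(\mathcal E,S_z)^{-1}.\tag{2.1}$$
Put $e_i(z)=\sum e_{i,d}z^{-d}$, $f_i(z)=\sum f_{i,d}z^{-d}$ and $h_i(z)=\kappa(S_z,\mathcal E)/\kappa(\mathcal E,S_z)$. The values of $h_i$ at $\infty$ and $0$ are $h_{i,0}$ and $h_{i,0}^{-1}$, where $h_{i,0}=q^{\frac12\operatorname{rk}\tau(S_z,\mathcal E)}$. This element acts on the vacuum by $q^{w_i/2}$.

### 2.4. Two lemmas on the vacuum

**Lemma 2.1.** *Let $v\neq0$ and $c\in\mathbb R$. Then $\bar K(v,w)$ is the sum of the images of the $e_{j,d}$ with $d<c$. Finitely many $f_{j,d}$ with $d>c$ have no common kernel on it.*

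*Proof.* The variety $\mathcal L(v,w)$ is open in a vector bundle over $\Lambda_v$, so the classes $p^*y$ span its $K$-theory over $R_w$. By (H2) and (F1), the covectors $\langle0|y$ span the dual of $\bar K(v,w)$. Since $\mathcal L$ contains the $T$-fixed points, the vectors $x|0\rangle$ span $\bar K(v,w)$ by localisation.

By (F2), both claims now hold with $d$ unrestricted. Finitely many $d$ suffice because the dimension is finite. Conjugation by $\prod_i\det V_i$ shifts $d$ by one, which moves these $d$ into the required range. ∎

**Lemma 2.2.** *(a) If $x\in\mathcal A^+_n$ and $x|0\rangle\in K(n,n)$ is the push-forward of an integral class on $\mathcal N(n,n)$, then $x\in\mathcal A_R^+$.*

*(b) If $y\in\mathcal A^-_{-n}$ and $\langle0|y$ is integral on $K_R(n,n)$, then $y\in\mathcal A^-_R$. Moreover $\mathcal A^-_R$ is a projective $R$-module.*

*Proof.* Take $w=n$ and restrict to the open set where $A$ is invertible. There we may set $A=1$, and then $B=-\sum[X_e,Y_e]$. Modulo $G_w$, the open parts of $\mathcal M$, $\mathcal N$ and $\mathcal L$ are therefore the stack of all representations of the double quiver, $\mathcal Y_n$ and $\Lambda_n$. On the last two, $p$ is the identity.

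Now (a) follows from (H2) and the embedding in (F2). In (b), $p^*y$ is integral by (F1), hence so is its restriction $y$. Finally, restriction splits $p^*$, so $K_T(\Lambda_n)$ is a summand of the free module $K_{T\times G_n}(\mathcal L(n,n))$. ∎

## 3. Stable envelopes and the MO quantum loop group

### 3.1. Stable envelopes

Let a one-dimensional torus act on the framing by $W=W'+aW''$. Its fixed locus is
$$\iota:\bigsqcup\mathcal M(v',w')\times\mathcal M(v'',w'')\hookrightarrow\mathcal M(v,w'+w'').$$
Choose the chamber in which $\tau(\mathcal E',a\mathcal E'')$ is repelling. Take a generic slope $s\in\mathbb R^I$, meaning that $s\cdot n\notin\mathbb Z$ for $0\ne n\in\mathbb Z^I$. The stable envelope $\operatorname{Stab}_s$ is the integral correspondence with the following properties [OS, §2], [O2].

- **(S1)** It is supported on the full attracting set.
- **(S2)** On the diagonal it restricts to $D=\kappa(\mathcal E',a\mathcal E'')$. This is the usual normalisation, written out for our polarisation.
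- **(S3)** The Newton polytope of its restriction from a component $F_1$ to a component $F_2$ lies in that of $D|_{F_2}$, shifted by the weight of $\prod(\det V_i)^{s_i}$ on $F_2$ minus its weight on $F_1$.

The same holds for framing tori of higher rank, whose stable envelopes are compositions of those above (the triangle lemma [O1, §9.2]).

The extreme coefficients of the Laurent polynomial $D$ are invertible. Hence
$$J_s=D^{-1}\iota^*\operatorname{Stab}_s=1+\sum_{n>0}J_{s,n}$$
has integral expansions at $a=0$ and $a=\infty$. Here $J_{s,n}$ lowers $v'$ by $n$ and raises $v''$ by $n$. By (S3),
$$\text{the exponents of }a\text{ in }J_{s,n}\text{ are }>s\cdot n\text{ at }a=0,\text{ and }<s\cdot n\text{ at }a=\infty.\tag{3.1}$$
For $x\in\mathcal A$ define
$$\Delta(x)=(D^{-1}\iota^*)\,x\,(D^{-1}\iota^*)^{-1},\qquad\Delta^{MO}_s(x)=\operatorname{Stab}_s^{-1}x\operatorname{Stab}_s=J_s^{-1}\Delta(x)J_s .$$

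**Lemma 3.1.** *For $x\in\mathcal A^\pm$, the operators $\Delta_s^{MO}(x)$ and $\mathcal R_{s',s}=\operatorname{Stab}_{s'}^{-1}\operatorname{Stab}_s=J_{s'}^{-1}J_s$ are Laurent polynomials in $a$ on each weight space.*

*Proof.* The points that have a limit form the closed set $Z$ where $B''\gamma A'=0$ for all paths $\gamma$. Stratify $Z$ by the dimension $v'$ of the subrepresentation generated by $W'$. The strata are affine bundles over the fixed components.

By (S1) and (S2), $\operatorname{Stab}_s$ is triangular for this stratification. Its diagonal entries are the pull-backs to the strata, twisted by line bundles. By excision and homotopy invariance, it maps $K_R(w')\otimes K_R(w'')[a^{\pm1}]$ isomorphically onto the module of classes supported on $Z$. This module does not depend on $s$, and $\mathcal A^\pm_R$ preserves it by (H1). ∎

**Lemma 3.2.** *In either expansion in $a$,*
$$\Delta(e_i(z))=e_i(z)\otimes1+h_i(z)\otimes e_i(z/a),\qquad\Delta(f_i(z))=f_i(z)\otimes h_i(z/a)+1\otimes f_i(z/a),$$
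*where $h_i$ is expanded for $|z|\sim|a|$ in the first formula and for $|z|\sim1$ in the second.*

*Proof.* Tautological classes span $\bar K(w)$ by Lemma 2.1 and (2.1), so we may compute with (2.1). On the fixed locus the kernel factors as $\kappa(S_z,\mathcal E')\kappa(S_z,a\mathcal E'')$. Split $\oint$ along a circle between $|z|\sim1$ and $|z|\sim|a|$. This gives
$$\iota^*e_i(z)=\big(e_i(z)\otimes\kappa(S_z,a\mathcal E'')+\kappa(S_z,\mathcal E')\otimes e_i(z/a)\big)\,\iota^* .$$
We have $e_i(z)\phi(V)=\phi(V-S_z)e_i(z)$. So conjugation by $D$ divides the first term by $\kappa(S_z,a\mathcal E'')$ and the second by $\kappa(\mathcal E',S_z)$. For $f_i(z)$ the two terms carry $\kappa(a\mathcal E'',S_z)^{-1}$ and $\kappa(\mathcal E',S_z)^{-1}$, and conjugation multiplies them by $\kappa(S_z,a\mathcal E'')$ and $\kappa(\mathcal E',S_z)$. ∎

At $a=\infty$ this is the Drinfeld coproduct. With upper signs at $a=\infty$ and lower signs at $a=0$, we have
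$$\begin{aligned}\Delta(e_{i,d})&=e_{i,d}\otimes1+a^d\big(h_{i,0}^{\pm1}\otimes e_{i,d}+O(a^{\mp1})\big),\\ \Delta(f_{i,d})&=a^d\,(1\otimes f_{i,d})+\big(f_{i,d}\otimes h_{i,0}^{\mp1}+O(a^{\mp1})\big).\end{aligned}\tag{3.2}$$
The omitted terms lie in $\mathcal A^0\otimes e_{i,d'}$ and $f_{i,d'}\otimes\mathcal A^0$, respectively.

A superscript $21$ means that the roles of $\mathcal E'$ and $a\mathcal E''$ are exchanged. Put $\mathcal R^\infty=D/D^{21}$. Then
$$\Delta^{21}(x)=\mathcal R^\infty\Delta(x)(\mathcal R^\infty)^{-1}.\tag{3.3}$$
The operator $\mathcal R^\infty$ tends to $q^{\Omega}$ at $a=0$ and to $q^{-\Omega}$ at $a=\infty$, where $\Omega=\frac12\operatorname{rk}\tau(\mathcal E',\mathcal E'')$.

### 3.2. Matrix coefficients

Our operators act on $K(w')\otimes K(w'')$ for all $w',w''$ at once, and we treat each part of fixed degree separately. Let $X=\sum X_ka^k$ be an expansion of such an operator, and let $\alpha\in K_R(w')$. Write $X_k(\alpha\otimes-)$ in an $R$-basis of $K_R(w')$, built from an $R_{w'}$-basis and an $R$-basis of $R_{w'}$. The components lie in $\prod_w\operatorname{End}K(w)$. They are the *right coefficients* of $X$.

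We say that $X$ has *right leg in* an $R$-module $\mathcal C$ if each $X_k(\alpha\otimes-)$ is a finite sum in $K_R(w')\otimes\mathcal C$. Left coefficients and left legs are defined symmetrically. Legs multiply when operators do. For a rational operator, these terms refer to both expansions.

**Definition 3.3.** $U^+_R$ and $U^-_R$ are the $R$-algebras generated by the right and the left coefficients, respectively, of all $\mathcal R_{s',s}$. The algebra $U^0_R$ is generated by the right coefficients of $\mathcal R^\infty$, and $U_R$ is generated by all three.

In each degree $\mathcal R_{s',s}$ is a finite product of wall $R$-matrices and their inverses, and exchanging the factors reverses the chamber. So these are the integral forms of [Z, §4].

## 4. The inclusion in localised form

**Proposition 4.1.** *The expansion of $J=J_s$ at $a=0$ has right leg in $\mathcal A^+$ and left leg in $\mathcal A^-$.*

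*Proof.* Write $\tilde X=a^{-s\cdot v''}Xa^{s\cdot v''}$, so that $\tilde J_n=a^{-s\cdot n}J_n$. By (3.1), $\tilde J\to1$ as $a\to\infty$, and the expansion of $\tilde J_n$ at $0$ contains only positive powers. We prove both statements for $J_n$ by induction on $n$.

*Right leg.* Extend the first factor to $\bar K(w')$. Let $e=e_{j,d}$ with $d<s_j$. By (3.2), $\tilde\Delta(e)=e\otimes1+\Phi$. Here $\Phi$ raises $v''$ by $\delta_j$, has right leg in $\mathcal A^+$, and is $O(a^{d-s_j})$, so it tends to $0$ at $\infty$. Therefore
$$\Psi=\tilde J^{-1}(e\otimes1+\Phi)\tilde J$$
has a limit at $a=\infty$. By Lemma 3.1, $\Psi$ is a finite sum of real powers of $a$. Hence it contains no positive power.

Now expand at $a=0$ and take the part that raises $v''$ by $n$:
$$\Psi_n=[e\otimes1,\tilde J_n]+\Gamma .$$
Here $\Gamma$ is a polynomial in $e\otimes1$, $\Phi$ and the $\tilde J_{n'}$ with $n'<n$. By induction it has right leg in $\mathcal A^+$. The commutator contains only positive powers of $a$, and $\Psi_n$ contains none. So the commutator is minus the positive part of $\Gamma$, and it too has right leg in $\mathcal A^+$.

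Consider the vectors $\alpha\in\bar K(w')$ for which the series $J_n(\alpha\otimes-)$ has all its terms in $\bar K(w')\otimes_{\mathbb F}\mathcal A^+$. We have shown that this subspace is stable under the $e_{j,d}$ with $d<s_j$. It contains $\bar K(0,w')$, which $J_n$ kills. By Lemma 2.1 it is all of $\bar K(w')$. An $\mathbb F$-linear projection onto $K(w')$ gives the claim.

*Left leg.* Extend the second factor to $\bar K(w'')$. Let $f=f_{j,d}$ with $d>-s_j$. By (3.2), $a^{-d-s_j}\tilde\Delta(f)=1\otimes f+\Phi$. Here $\Phi$ lowers $v'$ by $\delta_j$, has left leg in $\mathcal A^-$, and tends to $0$ at $\infty$. The argument above, graded by $v'$, shows that $[1\otimes f,J_n]$ has left leg in $\mathcal A^-$.

We now induct on the degree of $\alpha\in\bar K(w'')$. The hypothesis for $f\alpha$ shows that $(1\otimes f)J_n(-\otimes\alpha)$ has its terms in $\mathcal A^-\otimes\bar K(w'')$. By Lemma 2.1, finitely many such $f$ are jointly injective on the target weight space. Applying a left inverse gives the claim. ∎

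**Corollary 4.2.** *$U_R^\pm\subset\mathcal A^\pm$. Both expansions of $J_s$ and of $J_s^{-1}$ have right leg in $U^+_R$ and left leg in $U^-_R$. The coefficients of the $J_s$ at $a=0$ generate $U_R^\pm$.*

*Proof.* Proposition 4.1 applies to $\mathcal R_{s',s}=J_{s'}^{-1}J_s$, whose coefficients are polynomials in those of $J_s$ and $J_{s'}$ at $0$. Conversely, by (3.1), a given term of $J_{s,n}$ at $a=0$ equals the corresponding term of $\mathcal R_{s',s}$ once all $s'_i\gg0$. The same holds at $a=\infty$ once all $s_i'\ll0$. ∎

## 5. Isomorphism of the integral forms

Let $\mathcal S^\pm$ consist of the elements of $\mathcal A^\pm$ that preserve every $K_R(w)$. It is graded by both degrees and contains $\mathcal A_R^\pm$. By Lemma 2.2, $\mathcal S^-=\mathcal A^-_R$.

### 5.1. The positive and negative halves

**Proposition 5.1.** $U_R^\pm\subset\mathcal A_R^\pm$.

*Proof.* The left coefficients of $J_s$ are integral operators in $\mathcal A^-$, so they lie in $\mathcal S^-=\mathcal A_R^-$.

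Let $x\in\mathcal A^+_n$ be a right coefficient of $J_{s,n}$, and take $w''=n$. The closed locus $B''=0$ contains $\mathcal M(v',w')\times\mathcal M(0,w'')$. It also contains every point whose limit it contains. Indeed, at such a point $B''$ vanishes on the subrepresentation generated by $W'$ and on the quotient by it. By (S1), $\operatorname{Stab}_s(\alpha\otimes|0\rangle)$ is supported on this locus. Its restriction to the relevant fixed component is therefore supported on $\mathcal M(v'-n,w')\times\mathcal N(n,n)$.

To obtain $x|0\rangle$, we multiply by terms of $D^{-1}$, pair the first factor with a class on $\mathcal L$, and apply an $R$-linear functional on $R_{w'}$. None of these steps enlarges the support in the second factor. Lemma 2.2(a) gives $x\in\mathcal A_R^+$. ∎

**Proposition 5.2.** $\mathcal S^\pm\subset U^\pm_{R'}$.

*Proof.* For $x\in\mathcal S^\pm$, both expansions of $\Delta(x)$ are integral. This is because $(\iota^*)^{-1}$ is $\iota_*$ divided by the Euler class of the normal bundle, whose extreme coefficients are invertible. Combining this with Lemma 3.2 gives
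$$\Delta(\mathcal S^+)\text{ has right leg in }\mathcal S^+,\qquad\Delta(\mathcal S^-)\text{ has left leg in }\mathcal S^-.\tag{5.1}$$

Let $x\in\mathcal S^+$ have degree $(n,k)$ with $n\neq0$. We induct on $n$, starting from $\mathcal S_0^+=R$. Choose $i$ with $n_i>0$ and take $w'=\delta_i$. Write $\langle X\rangle$ for the vacuum-to-vacuum entry of $X$ in the first factor. Since $J=J_s$ fixes $|0\rangle\otimes K(w'')$ pointwise,
$$\langle\Delta^{MO}_s(x)\rangle=\langle\Delta(x)\rangle+\sum_{0<n'\le n}\big\langle(J^{-1})_{n'}\,\Delta(x)\big\rangle .$$
The left side has the same expansion at $0$ and $\infty$. In both expansions, the coefficients of the sum lie in $\sum U^+_{R,n'}\mathcal S^+_{n-n'}$. By (3.2), the coefficient of $a^k$ in $\langle\Delta(x)\rangle$ is $q^{n_i/2}x$ at $\infty$ and $q^{-n_i/2}x$ at $0$. Subtracting, we get
$$(1-q^{n_i})\,x\in\sum_{0<n'\le n}U^+_{R,n'}\,\mathcal S^+_{n-n'} .$$
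By induction, $x\in U^+_{R'}$.

For $y\in\mathcal S^-_{-n}$, take $w''=\delta_i$ and the vacuum entry in the second factor. Then $\langle\Delta^{MO}_s(y)\rangle=\langle\Delta(y)J\rangle$. The constant term of $\langle\Delta(y)\rangle$ is $q^{-n_i/2}y$ at $\infty$ and $q^{n_i/2}y$ at $0$. Hence $(1-q^{n_i})y\in\sum_{n'>0}\mathcal S^-_{-(n-n')}U^-_{R,-n'}$, and we conclude in the same way. ∎

We now have
$$U_R^\pm\subset\mathcal A^\pm_R\subset\mathcal S^\pm\subset U^\pm_{R'},$$
which proves Theorem 1.1(a) for the two halves. Theorem 1.1(c) follows from (H1) and Lemma 2.2, since the vacuum is supported on $\mathcal N$.

### 5.2. The Cartan part

The expansions of $(\mathcal R^\infty)^{\pm1}$ are powers of $q^{\Omega}$ times power series in $a$ or $a^{-1}$. Their terms are universal polynomials over $R$ in exterior powers of tautological bundles and their duals. So their legs lie in $\mathcal A^0_R$, and $U^0_R\subset\mathcal A^0_R$.

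Conversely, take $w'=\delta_i$ with framing character $u$. The varieties $\mathcal M(0,\delta_i)$ and $\mathcal M(\delta_i,\delta_i)$ are affine spaces. The corresponding entries of $\mathcal R^\infty$ are
$$g_i=q^{v_i/2}\frac{\wedge(aV_i/u)}{\wedge(qaV_i/u)}\qquad\text{and}\qquad g_i\cdot h_i(u/a).$$
The leading terms of $g_i$ give $q^{\pm v_i/2}$. If $\wedge(zV)=c(z)\wedge(qzV)$ with $c(0)=1$, then $(1-q^k)\wedge^kV$ is a polynomial in the coefficients of $c$ and lower exterior powers. So the two expansions of $g_i$ put all exterior powers of $V_i$ and $V_i^\vee$ in $U^0_{R'}$.

The function $h_i(z)$ is $q^{-w_i/2}\wedge(qz/W_i)/\wedge(z/W_i)$ times a factor depending only on $V$. The same argument therefore applies to $W_i$. This completes Theorem 1.1(a).

### 5.3. The triangular decomposition

*Proof of Theorem 1.1(b).* The module $\mathcal A^+_{R'}$ is torsion-free, $\mathcal A^0_{R'}$ is free, and $\mathcal A^-_{R'}$ is projective. Their tensor product is therefore torsion-free, and multiplication is injective by (F3).

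Let $\mathcal P$ be the image. It remains to show that $\mathcal P$ is an algebra. By (H3), it suffices to prove $yx\in\mathcal P$ for $y\in\mathcal A_R^-$ of vertical degree $k$ and $x\in\mathcal A^+_{R',n}$. We induct on $n$. The hypothesis gives $\mathcal P\mathcal A^+_{R',n'}\subset\mathcal P$ for $n'<n$, which handles products of elements of lower degree. By part (a) and Corollary 4.2, we may assume that $x$ is a right coefficient of some $J_n=J_{s,n}$ at $a=0$.

By (5.1), $\Delta^{21}(y)$ has right leg in $\mathcal A_R^-$. By (3.3) and (H3), $\Delta(y)$ has right leg in $\mathcal A^0_R\mathcal A^-_R$. Its part that preserves $v'$ is $a^k(1\otimes y)$.

Consider the part of the Laurent polynomial $J^{-1}\Delta(y)J$ that lowers $v'$ by $n$. In either expansion it equals $a^k(1\otimes y)J_n$ plus terms with right leg in $\mathcal P\mathcal A^+_{R',n'}\subset\mathcal P$, where $n'<n$. So the two expansions of $(1\otimes y)J_n$ agree modulo $\mathcal P$. By (3.1) they involve disjoint sets of powers of $a$. Hence each has right leg in $\mathcal P$, and $yx\in\mathcal P$. ∎

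**Remark.** The geometric $R$-matrix of slope $s$ has the Gauss decomposition $(J^{21}_s)^{-1}\mathcal R^\infty J_s$. Gaussian elimination recovers the three factors from it, and the proof of Proposition 5.2 uses only one slope. So the coefficients of the geometric $R$-matrix of any single slope generate $U_{R'}$.

## 6. Isomorphism of Hopf algebras

### 6.1. Slope subalgebras and walls

Fix $m\in\mathbb Q^I$, and now write $\tilde X=a^{-m\cdot v''}Xa^{m\cdot v''}$. We quote the following from [N2, §3]. The constants in the shuffle product are normalised differently there; see [N4] for general normalisations.

**(F4)** *The slope subalgebra $\mathcal B^\pm_m\subset\mathcal A^\pm$ is spanned by the $x$ of degree $(n,m\cdot n)$, $n\in\pm\mathbb N^I$, for which $\tilde\Delta(x)$ has a limit $\Delta_m(x)$ at $a=\infty$. Together with the $h_{i,0}^{\pm1}$, these algebras generate a Hopf algebra $(\mathcal B_m,\Delta_m)$. It satisfies the Drinfeld double relations for a pairing that is nondegenerate on $\mathcal B_m^+\otimes\mathcal B_m^-$.*

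Let $\mathsf R_m$ be its universal $R$-matrix, and write $(\mathsf R_m^{21})^{-1}=q^\Omega\Theta_m$. Then $\Theta_m\in1+\prod_{n>0}\mathcal B^-_{m,-n}\otimes\mathcal B^+_{m,n}$, and
$$q^\Omega\Theta_m\,\Delta_m(x)=\Delta_m^{\rm op}(x)\,q^\Omega\Theta_m\qquad(x\in\mathcal B_m).\tag{6.1}$$

The operator $J_{s,n}$ depends only on the integer parts of the $s\cdot n'$ with $n'\le n$. Indeed, for two slopes with the same integer parts, $J_{s,n}-J_{s',n}$ is inductively the degree $n$ part of $\mathcal R_{s',s}$. This is a Laurent polynomial, and it vanishes by (3.1).

Let $\theta=(1,\dots,1)$. We may therefore define $J_{m^\pm}$ degree by degree, using generic slopes near $m\pm\epsilon\theta$ for small $\epsilon>0$. The *wall $R$-matrix* is $\mathcal R_m=J_{m^+}^{-1}J_{m^-}$. Its right and left coefficients generate the halves of the *wall subalgebra*. In degrees where only one wall passes through $m$, the next theorem is the comparison of wall and root subalgebras in [Z].

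### 6.2. Matching the coproducts

**Theorem 6.1.** *(a) $\mathcal R_m=\Theta_m$, and $\Delta^{MO}_{m^-}=\Delta_m$ on $\mathcal B_m$.*

*(b) Over $R'$, the halves of the wall subalgebra are $\mathcal B^\pm_m\cap\mathcal A^\pm_{R'}$.*

*(c) Expanded at $a=0$,*
$$\Delta^{MO}_{m^+}=\Pi^{-1}\Delta^{21}\,\Pi,\qquad\Pi=\mathcal R^\infty\prod^{\leftarrow}_{\mu\in\mathbb Q_{>0}}\Theta_{m+\mu\theta},$$
*with $\mu$ decreasing from left to right.*

At $a=0$, $\Delta^{21}$ is the opposite Drinfeld coproduct. So the right side of (c) is the opposite of the algebraic coproduct $\Delta_{(m)}$ of [Z], written in our conventions. By (5.1), (3.3) and Corollary 4.2, this coproduct takes $U_{R'}$ to operators with both legs in $U_{R'}$. The counit and antipode are determined by the coproduct, so Theorem 1.2 follows.

*Proof.* **Step 1: $\mathcal R_m$ satisfies (6.1).** By (3.1), $\tilde J_{m^\pm}$ are bounded at both ends, $\tilde J_{m^+}(0)=1$ and $\tilde J_{m^-}(\infty)=1$. By Lemma 3.1, $\tilde{\mathcal R}_m$ is constant and equals $\tilde J_{m^-}(0)$. In particular, the right coefficients of $\mathcal R_m$ have degrees $(n,m\cdot n)$.

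Let $x\in\mathcal B_m^\pm$. By homogeneity, $\tilde\Delta^{21}(x)$ tends to $\Delta_m^{\rm op}(x)$ at $a=0$. By (3.3), $\tilde\Delta(x)$ tends to $q^{-\Omega}\Delta_m^{\rm op}(x)q^\Omega$ there. So $\tilde J_{m^-}^{-1}\tilde\Delta(x)\tilde J_{m^-}$ is bounded at both ends, and hence constant. Its value at $\infty$ is $\Delta_m(x)$, which proves the second half of (a). Comparing with its value at $0$ gives (6.1) for $\mathcal R_m$.

**Step 2: $\mathcal R_m$ has right leg in $\mathcal B^+_m$.** Take the framing $W_1+aW_2+abW_3$ and the slope $m^-$. Form $J_{123}=D_{123}^{-1}\iota^*\operatorname{Stab}$ for this two-dimensional torus. The triangle lemma and the multiplicativity of $\kappa$ give
$$J_{123}=(1\otimes\Delta)(J)\cdot J_{23},$$
where $\Delta$ and $J_{23}$ have parameter $b$.

Rescale by $m$ in both $a$ and $b$. Letting $\epsilon\to0$ in (S3), we see that the Newton polygon of the numerator of $\tilde J_{123}$ lies in that of $D_{123}$. As $a\to0$, only the terms of lowest degree in $a$ survive. Those of $D_{123}$ form $\kappa(\mathcal E_2,b\mathcal E_3)$ times an invertible monomial. So the limit is bounded as $b\to\infty$.

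This limit is $(1\otimes\tilde\Delta)(\tilde{\mathcal R}_m)\,\tilde J_{23}$, and $\tilde J_{23}\to1$ as $b\to\infty$. Hence $\tilde\Delta(x)$ has a limit at $\infty$ for every right coefficient $x$ of $\mathcal R_m$.

**Step 3: uniqueness** (compare [L, Theorem 4.1.2]). The operator $X=\Theta_m^{-1}\mathcal R_m$ commutes with $\Delta_m(\mathcal B_m)$ and has right leg in $\mathcal B_m^+$. Suppose $X_n$ is a minimal nonzero component of $X-1$.

For $y\in\mathcal B^-_m$, the element $\Delta_m(y)$ is $1\otimes y$ plus terms that lower $v'$. Hence $[X_n,1\otimes y]=0$, so every right coefficient $x$ of $X_n$ commutes with $\mathcal B_m^-$. For $y\in\mathcal B^-_{m,-n}$, the double relations show that the coefficient of $\prod h_{i,0}^{n_i}$ in the triangular decomposition of $yx-xy$ is $\langle x,y\rangle$. Nondegeneracy gives $x=0$, a contradiction. This proves (a).

**Step 4.** In (b), one inclusion follows from (a) and Proposition 5.1. For the other, repeat the proof of Proposition 5.2 with the two limits of $\tilde\Delta(x)$ in place of its two expansions. They are intertwined by $\mathcal R_m$, and the relevant legs lie in $\mathcal B_m^\pm$.

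For (c), we have $J_{m^-}=J_{m^+}\mathcal R_m$, and in each degree $J_s\to1$ $a$-adically as all $s_i\to+\infty$. Hence $J_{m^+}=\prod^{\leftarrow}_{\mu>0}\mathcal R_{m+\mu\theta}$. Now apply (a) and (3.3). ∎

### 6.3. The denominators are necessary

*Proof of Proposition 1.3.* Here $\mathcal A^+_{R,n}=R[z_1^{\pm1},\dots,z_n^{\pm1}]^{S_n}$, and likewise for $\mathcal A^-_R$. Let $\mathsf E_d$ and $\mathsf F_d$ be the elements $z^d$ of degrees $1$ and $-1$.

For $m\notin\mathbb Z$, the algebras $\mathcal B_m^\pm$ are trivial. For $m\in\mathbb Z$, they are spanned by the monomials $(z_1\cdots z_n)^{\pm m}$. Up to units, these are the divided powers of $\mathsf E_m$ and $\mathsf F_{-m}$, which generate $U_q(\mathfrak{sl}_2)$ with $[\mathsf E_m,\mathsf F_{-m}]$ a unit multiple of $(h_0-h_0^{-1})/(1-q)$. Theorem 6.1 and the standard formula [L, §4.1.4] give
$$\mathcal R_m=\sum_{n\ge0}c_n\,\mathsf F_{-m}^{(n)}\otimes\big((1-q)\mathsf E_m\big)^n,\qquad c_n\in R^\times .$$
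The divided powers act integrally on every auxiliary space. So $U^+_R$ lies in the subalgebra generated by the elements $(1-q)\mathsf E_m$. In particular $\mathsf E_0\notin U_R^+$.

Suppose that the constant polynomial $c\in R$, in $k$ variables, lies in $U_R^+$. If $k=1$, then $1-q$ divides $c$. Let $k\ge2$. Up to a unit, a product of $k$ generators is the symmetrisation of a monomial times
$$\prod_{i<j}\frac{1-q^{-1}z_i/z_j}{1-z_i/z_j}.$$
Every term vanishes when $q$ is a primitive $k$-th root of unity and $z_i=q^i$. So the $k$-th cyclotomic polynomial in $q$ divides $c$. Any localisation over which $U^+$ and $\mathcal A^+$ agree must therefore invert all cyclotomic polynomials in $q$, and hence every $1-q^k$. ∎

**Remark.** The commutator above also shows that $\mathcal A^+_R\otimes\mathcal A^0_R\otimes\mathcal A^-_R$ is not closed under multiplication for this quiver. This is a second reason why Theorem 1.1(b) cannot hold over $R$.
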